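\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of uniqueness \\[0.2cm] for McLaughlin's inverse problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short proof of Bondarenko's theorem that a fourth-order differential operator with complex integrable coefficients is determined by its eigenvalues and two sequences of weight numbers. The proof works with a $(2\times 2)$ Weyl matrix whose only poles are the given eigenvalues. It uses Gronwall's inequality and two classical facts about entire functions. No auxiliary spectrum appears, so the separation and simplicity conditions previously imposed on such a spectrum are removed.

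\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

Let $p, q \in L_1[0,1]$ be complex-valued, and let $a,b,c \in \mathbb C$. We study the boundary value problem $\mathcal L = \mathcal L(p,q,a,b,c)$ given by
\begin{gather} \label{eqv}
y^{(4)} - (p(x)y')' + q(x) y = \la y, \quad x \in (0,1), \\ \label{bc}
\left.\begin{array}{c}
U_1(y) := y''(0) + a y'(0) - b y(0) = 0, \\
U_2(y) := y^{[3]}(0) + b y'(0) + c y(0) = 0, \\
y(1) = y'(1) = 0.
\end{array}\quad\right\}
\end{gather}
Here $y^{[3]} := y''' - py'$. A solution of \eqref{eqv} is a function $y$ such that $y, y', y'', y^{[3]}$ are absolutely continuous on $[0,1]$ and $(y^{[3]})' = (\la - q) y$ a.e.

Assume that the eigenvalues $\la_n$, $n \ge 1$, are simple, and let $y_n$ be eigenfunctions with $\int_0^1 y_n^2\,dx = 1$. The \textit{weight numbers} are $\ga_n := y_n(0)$ and $\xi_n := y_n'(0)$. McLaughlin \cite{McL82, McL86} posed the following problem.

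\begin{ip} \label{ip:main}
Recover $p,q,a,b,c$ from the sequence $\{\la_n, \ga_n, \xi_n\}_{n \ge 1}$.
\end{ip}

McLaughlin studied its solvability for smooth real coefficients, assuming that a transformation operator exists. For self-adjoint equations of even order, Andersson \cite{And05} showed by Paley--Wiener methods that the spectral measure determines the equation up to conjugation by a unimodular function.

Uniqueness for Inverse Problem~\ref{ip:main} with complex integrable coefficients is due to Bondarenko \cite{Bond24}. Her hypotheses involve the characteristic function $\Delta_{22}$ of $\mathcal L$ and the characteristic function $\Delta_{11}$ of an auxiliary problem, with the boundary conditions $U_1(y) = y(1) = y'(1) = y''(1) = 0$. Theorem~2.3 of \cite{Bond24} assumes that the eigenvalues of $\mathcal L$ are simple and that $\Delta_{11}$, $\Delta_{22}$ have no common zeros (the separation condition). Theorem~2.4 of \cite{Bond24} assumes that both functions have only simple zeros. The proofs recover the $(4\times4)$ Weyl--Yurko matrix or its weight matrices, which for Theorem~2.4 requires an analysis of five kinds of poles. They also rely on asymptotic estimates in sectors and on the general inverse theory for higher-order operators (see \cite{Yur02, Bond23}).

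In this paper, we obtain both theorems from one direct argument, with no condition on $\Delta_{11}$. The auxiliary spectrum enters \cite{Bond24} because the Weyl--Yurko matrix is triangular, which makes its columns correspond to different boundary value problems. We use a \textit{block} triangular normalization instead, which involves only $\mathcal L$. Such a normalization does not separate solutions with different rates of growth. For order four this does no harm: when $\la < 0$, the two growing exponential solutions of $y^{(4)} = \la y$ have the same modulus, and so do the two decaying ones.

Several ideas are borrowed. The comparison of two problems through a quotient of fundamental matrices is the method of spectral mappings of Leibenzon \cite{Leib66} and Yurko \cite{Yur02}. Estimating products of solutions only along rays, and then applying the Phragm\'en--Lindel\"of theorem, is the scheme of Bennewitz's proof \cite{Ben01} of the local Borg--Marchenko theorem. The equality of growth rates for $\la<0$ was already combined with the Phragm\'en--Lindel\"of theorem in \cite[Lemma~5.4]{Bond24} and in \cite{GYB24}, where it serves to identify a single scalar Weyl function. Our final algebraic step is a variant of \cite[Lemma~2.4]{Bond23}. None of the results of these works is used in our proofs.

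Section~\ref{sec:main} introduces the Weyl matrix and states two theorems. Section~\ref{sec:prelim} provides the one estimate that we need. The theorems are proved in Sections~\ref{sec:weyl} and~\ref{sec:uniq}.

We adopt the following conventions:
\begin{enumerate}
\item A prime on a function of $(x,\la)$ means the derivative in $x$.
\item $I$ is the identity matrix of the appropriate size, and $\|\cdot\|$ is the Euclidean operator norm. In block matrices, all blocks are $(2\times2)$.
\item $\tilde{\mathcal L} = \mathcal L(\tilde p, \tilde q, \tilde a, \tilde b, \tilde c)$ is a second problem of the form \eqref{eqv}--\eqref{bc}, and its objects carry a tilde.
\end{enumerate}

\section{Main results and proof strategy} \label{sec:main}

Put $Y = (y, y', y'', y^{[3]})^T$ and
$$
F(x,\la) := \begin{bmatrix} 0 & 1 & 0 & 0 \\ 0 & 0 & 1 & 0 \\ 0 & p(x) & 0 & 1 \\ \la - q(x) & 0 & 0 & 0 \end{bmatrix}, \qquad
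U := \begin{bmatrix} 1 & 0 & 0 & 0 \\ 0 & 1 & 0 & 0 \\ -b & a & 1 & 0 \\ c & b & 0 & 1 \end{bmatrix}.
$$
Then \eqref{eqv} reads $Y' = FY$, and $UY(0) = (y(0), y'(0), U_1(y), U_2(y))^T$. Let $T(x,t,\la)$ be the matrix solution of $T' = FT$ with $T(t,t,\la) = I$. It is entire in $\la$, and $\det T = 1$ because $F$ has zero trace. Define the entire $(2\times2)$ matrices $D(\la)$, $E(\la)$ and the \textit{Weyl matrix} $M(\la)$ by
\begin{equation} \label{defM}
U\,T(0,1,\la) = \begin{bmatrix} * & E(\la) \\ * & D(\la) \end{bmatrix}, \qquad M(\la) := E(\la) D^{-1}(\la).
\end{equation}
The matrix $D$ maps $(y''(1), y^{[3]}(1))^T$ to $(U_1(y), U_2(y))^T$ for every solution with $y(1) = y'(1) = 0$. Hence the eigenvalues of $\mathcal L$ are the zeros of $\det D$. By Lemma~\ref{lem:est} below, $\det D \not\equiv 0$, so $M$ is meromorphic and has no poles outside the spectrum of $\mathcal L$.

Our first theorem makes no assumption about the spectrum.

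\begin{thm} \label{thm:weyl}
If $M(\la) - \tilde M(\la)$ is entire, then $p = \tilde p$ and $q = \tilde q$ a.e.\ on $(0,1)$, and $(a,b,c) = (\tilde a, \tilde b, \tilde c)$.
\end{thm}

The main result follows from it by computing the residues of $M$.

\begin{thm} \label{thm:uniq}
Let $p,q \in L_1[0,1]$ be complex-valued and $a,b,c \in \mathbb C$. Suppose that, for each eigenvalue $\la_n$ of $\mathcal L$, the eigenspace is spanned by one function $y_n$ with $\int_0^1 y_n^2\,dx = 1$, and that the same is true for $\tilde{\mathcal L}$. If $\la_n = \tilde\la_n$, $\ga_n = \tilde\ga_n$, $\xi_n = \tilde\xi_n$ for all $n \ge 1$, then $p = \tilde p$ and $q = \tilde q$ a.e.\ on $(0,1)$, and $(a,b,c) = (\tilde a, \tilde b, \tilde c)$.
\end{thm}

Theorem~\ref{thm:uniq} contains Theorems~2.3 and~2.4 of \cite{Bond24}. Indeed, the normalization of $y_n$ is part of the definition of the spectral data there. Moreover, a simple zero of $\Delta_{22}$ has a one-dimensional eigenspace: otherwise the $(2\times2)$ characteristic matrix with determinant $\Delta_{22}$ would vanish at that point, and the zero would be multiple.

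Both proofs use the matrix solution
\begin{equation} \label{defPsi}
\Psi(x,\la) := T(x,0,\la)\, U^{-1} \begin{bmatrix} I & 0 \\ 0 & 0 \end{bmatrix} + T(x,1,\la) \begin{bmatrix} 0 & 0 \\ 0 & D^{-1}(\la) \end{bmatrix}.
\end{equation}
Its first two columns satisfy the boundary conditions at $x = 0$, and its last two satisfy those at $x = 1$. Evaluating $U\Psi(0,\la)$ by \eqref{defM}, we find
\begin{equation} \label{PsiM}
\Psi(x,\la) = T(x,0,\la)\, U^{-1} \begin{bmatrix} I & M(\la) \\ 0 & I \end{bmatrix}, \qquad \det \Psi = 1.
\end{equation}
The plan for Theorem~\ref{thm:weyl} is as follows. Formula \eqref{PsiM} shows that $P = \Psi\tilde\Psi^{-1}$ is entire in $\la$. Formula \eqref{defPsi} shows that the entries of $P$ above the diagonal tend to zero as $\la \to -\infty$. Therefore these entries vanish, and the differential equation for $P$ then forces $P = I$.

\section{Preliminaries} \label{sec:prelim}

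For $|\la| \ge 1$, put $\rho := |\la|^{1/4}$ and $\tau := \rho/\sqrt2$. For a square matrix $X = [X_{jk}]$, write
$$
X^\circ := [\rho^{k-j} X_{jk}].
$$
This is conjugation by $\diag(1,\rho,\rho^2,\dots)$, so it respects products, inverses and determinants. It also acts on each diagonal block separately. Note that $U^\circ = I + O(\rho^{-1})$.

\begin{lem} \label{lem:est}
The entries of $T(x,t,\la)$ have order at most $1/4$ in $\la$. As $\la \to -\infty$ along the real axis,
\begin{equation} \label{est}
T^\circ(x,t,\la) = O\bigl(e^{\tau|x-t|}\bigr), \qquad (D^\circ(\la))^{-1} = O(e^{-\tau}).
\end{equation}
\end{lem}

\begin{proof}
We have $F^\circ = \rho A + R(x)$, where
$$
A := \begin{bmatrix} 0 & 1 & 0 & 0 \\ 0 & 0 & 1 & 0 \\ 0 & 0 & 0 & 1 \\ \la/|\la| & 0 & 0 & 0 \end{bmatrix}, \qquad \|R(x)\| \le \frac{|p(x)| + |q(x)|}{\rho}.
$$
The matrix $A$ is unitary, and for $\la < 0$ its eigenvalues are $(\pm1\pm i)/\sqrt2$. Hence $\|e^{\rho A s}\| \le e^{\mu|s|}$ for real $s$, where we can take $\mu = \rho$ for any $\la$ and $\mu = \tau$ for $\la<0$. By variation of constants,
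$$
T^\circ(x,t,\la) = e^{\rho A(x-t)} + \int_t^x e^{\rho A(x-s)} R(s)\, T^\circ(s,t,\la)\,ds.
$$
Gronwall's inequality for $e^{-\mu|x-t|}\|T^\circ(x,t,\la)\|$ shows that this function is bounded. Inserting the bound into the integral, we get
\begin{equation} \label{asym}
T^\circ(x,t,\la) = e^{\rho A(x-t)} + O\bigl(\rho^{-1} e^{\mu|x-t|}\bigr).
\end{equation}
This proves the claim about the order and the first estimate in \eqref{est}.

Now let $\la < 0$. By \eqref{defM} and \eqref{asym}, $D^\circ = D_0 + O(\rho^{-1}e^{\tau})$, where $D_0$ is the lower right block of $e^{-\rho A}$. Put $g(\rho) := \cosh\tau\cos\tau$, so that $g^{(4)} = -g$. Since $A^4 = -I$, differentiation in $\rho$ confirms that $e^{-\rho A} = gI + g'''A - g''A^2 + g'A^3$. Thus
$$
D_0 = \begin{bmatrix} g & g''' \\ -g' & g \end{bmatrix}, \qquad
\det D_0 = g^2 + g'g''' = \frac{\cosh^2\tau + \cos^2\tau}{2}.
$$
Consequently, $D^\circ = O(e^\tau)$ and $\det D^\circ = e^{2\tau}\bigl(\tfrac18 + O(\rho^{-1})\bigr)$. Cramer's rule gives the second estimate in \eqref{est}.
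\end{proof}

We also need two standard facts (see \cite[Chapter~I]{Lev80}). The first follows from Hadamard's factorization theorem, since the order of a canonical product is the convergence exponent of its zeros. The second is the Phragm\'en--Lindel\"of theorem for the plane cut along a ray, combined with Liouville's theorem.

\begin{prop} \label{prop:PL}
\textup{(i)} If a quotient of two entire functions of order at most $1/4$ is entire, then its order is at most $1/4$.

\textup{(ii)} An entire function of order less than $1/2$ that is bounded on a ray is constant.
\end{prop}

\section{Proof of Theorem~\ref{thm:weyl}} \label{sec:weyl}

Put $P(x,\la) := \Psi(x,\la)\tilde\Psi^{-1}(x,\la)$. By \eqref{PsiM},
\begin{equation} \label{P}
P(x,\la) = T(x,0,\la)\, U^{-1} \begin{bmatrix} I & M(\la) - \tilde M(\la) \\ 0 & I \end{bmatrix} \tilde U\, \tilde T(0,x,\la).
\end{equation}

\textit{Step 1: $P$ is lower triangular.} Fix $x \in [0,1]$. By \eqref{P} and the hypothesis, $P$ is entire in $\la$. The entries of $(\det D)(\det\tilde D)P$ are polynomials in the entries of $T$ and $\tilde T$. So the entries of $P$ have order at most $1/4$, by Lemma~\ref{lem:est} and Proposition~\ref{prop:PL}(i).

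Let $\la \to -\infty$. By \eqref{defPsi} and \eqref{est}, the first two columns of $\Psi^\circ$ are $O(e^{\tau x})$, and the last two are $O(e^{\tau(1-x)}e^{-\tau}) = O(e^{-\tau x})$. Hence the matrix
$$
W := \Psi^\circ \diag(e^{-\tau x}, e^{-\tau x}, e^{\tau x}, e^{\tau x})
$$
is bounded and has determinant $1$. The same holds for $\tilde W$, so $\tilde W^{-1}$ is bounded too. Therefore $P^\circ = W\tilde W^{-1}$ is bounded, that is, $P_{jk} = O(\rho^{j-k})$. For $j<k$, the entry $P_{jk}$ thus tends to zero along a ray, and it vanishes identically by Proposition~\ref{prop:PL}(ii).

\smallskip

\textit{Step 2: $P = I$.} Fix $\la$. By \eqref{P}, the matrix $P$ is absolutely continuous in $x$, $\det P = 1$, and
\begin{equation} \label{eqP}
P' + P\tilde F = FP, \qquad U P(0,\la)\, \tilde U^{-1} = \begin{bmatrix} I & M - \tilde M \\ 0 & I \end{bmatrix}.
\end{equation}
Since $P$ is lower triangular, the entry $(j,j+1)$ of the first equation reads $P_{jj} = P_{j+1,j+1}$. So all diagonal entries equal one continuous function $h(x)$, and $h^4 = \det P = 1$. The matrices $U$, $\tilde U$ are unit lower triangular, so the second equation gives $h(0) = 1$ and $M = \tilde M$. Hence $h \equiv 1$.

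Let $P_j$ and $e_j$ be the $j$-th rows of $P$ and of $I$. We have shown that $P_1 = e_1$. The four rows of the first equation in \eqref{eqP} now give, one after another,
$$
P_2 = e_2, \qquad P_3 = e_3, \qquad P_4 = e_4 + (\tilde p - p)e_2, \qquad P_4' + P_4\tilde F = (\la - q)e_1.
$$
In particular, $\tilde p - p$ agrees a.e.\ with the absolutely continuous function $u := P_{42}$, and the last relation becomes
$$
(\la - \tilde q)e_1 + u'e_2 + u e_3 = (\la - q)e_1.
$$
Therefore $u = 0$, so that $p = \tilde p$, $q = \tilde q$ a.e.\ and $P = I$. The second equation in \eqref{eqP} now says that $U = \tilde U$, that is, $(a,b,c) = (\tilde a,\tilde b,\tilde c)$. \qed

\section{Proof of Theorem~\ref{thm:uniq}} \label{sec:uniq}

\begin{lem} \label{lem:res}
Under the hypothesis of Theorem~\ref{thm:uniq}, the matrix $M$ has a simple pole at each $\la_n$, and
\begin{equation} \label{res}
\Res_{\la = \la_n} M(\la) = \begin{bmatrix} \ga_n \\ \xi_n \end{bmatrix} \begin{bmatrix} \xi_n & -\ga_n \end{bmatrix}.
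\end{equation}
\end{lem}

\begin{proof}
Consider the row $\phi := (\phi_1,\phi_2) := (\Psi_{13}, \Psi_{14})$ of solutions of \eqref{eqv}. By \eqref{defPsi} and \eqref{PsiM},
$$
\phi(1,\la) = \phi'(1,\la) = 0, \qquad U_1(\phi) = (1,0), \qquad U_2(\phi) = (0,1), \qquad
M(\la) = \begin{bmatrix} \phi(0,\la) \\ \phi'(0,\la) \end{bmatrix}.
$$
For a solution $y$ of \eqref{eqv}, the bracket $y^{[3]}y_n - y''y_n' + y'y_n'' - y\,y_n^{[3]}$ has derivative $(\la - \la_n)\,y\,y_n$. At $x = 0$ it equals $U_2(y)\ga_n - U_1(y)\xi_n$. At $x = 1$ it vanishes if $y(1) = y'(1) = 0$. Taking $y = \phi_1$ and $y = \phi_2$, we obtain
\begin{equation} \label{Lag}
(\la - \la_n)\int_0^1 \phi(x,\la)\, y_n(x)\,dx = (\xi_n, -\ga_n).
\end{equation}

Let $m \ge 1$ be the order of the pole of $D^{-1}$ at $\la_n$, and let $N := \lim_{\la\to\la_n}(\la-\la_n)^m D^{-1}(\la)$. Then $N \ne 0$ and $D(\la_n)N = 0$. By \eqref{defPsi}, the row $(\la - \la_n)^m\phi$ therefore converges in $C^1[0,1]$ to a nonzero row of solutions that satisfy all the conditions \eqref{bc}. This limit has the form $y_n(x)\,r$ with a constant row $r \ne 0$. From $\int_0^1 y_n^2\,dx = 1$ and \eqref{Lag}, we get
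$$
r = \lim_{\la\to\la_n} (\la - \la_n)^{m-1}(\xi_n, -\ga_n).
$$
Since $r \ne 0$, we conclude that $m = 1$ and $r = (\xi_n,-\ga_n)$. Evaluating $y_n r$ and $y_n' r$ at $x = 0$ yields \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By Lemma~\ref{lem:res}, the matrices $M$ and $\tilde M$ have the same poles, all simple, and the same residues. So $M - \tilde M$ is entire, and Theorem~\ref{thm:weyl} applies.
\end{proof}

\begin{remark}
The residue \eqref{res} does not change when $y_n$ is replaced by $-y_n$. Thus the choice of signs of the eigenfunctions is irrelevant.
\end{remark}

\begin{remark}
Suppose that $\la_n = \la_{n+1}$ has a two-dimensional eigenspace with a basis $y_n, y_{n+1}$ such that $\int_0^1 y_jy_k\,dx = \delta_{jk}$. Then the limit in the proof of Lemma~\ref{lem:res} is $y_nr_n + y_{n+1}r_{n+1}$, and \eqref{Lag} again gives $m = 1$ and $r_j = (\xi_j,-\ga_j)$. The residue is the sum of two terms of the form \eqref{res}, so Theorem~\ref{thm:uniq} remains true. In particular, it holds for all problems with real coefficients, simple spectrum or not. If there are associated functions, Theorem~\ref{thm:weyl} shows that the principal parts of $M$ can serve as spectral data.
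\end{remark}

\end{document}
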